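\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{natbib}
\usepackage[margin=26truemm]{geometry}
\usepackage{setspace,booktabs,enumerate}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{axiom}{Axiom}
\newtheorem*{known}{Known Representation Results}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathcal{F}}

\title{Weak Uncertainty Aversion \\ without Certainty Independence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\onehalfspacing

\begin{abstract}
\citet{NY} showed that, under certainty independence, a preference for perfect hedges between two acts is equivalent to cautious dual-self expected utility. We remove certainty independence. Their formula characterizes the axiom among all rational preferences once the selves choose an uncertainty-averse criterion in place of a belief. This holds on every state space, for bounded or unbounded utility, and for hedges among any number $k$ of acts, with $k$ selves. For the original model, we also determine all belief collections that represent a given preference. Finally, each preference in that model on $n$ states is the worst of $n$ hedging-neutral ones, and $n$ is the best possible bound.
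\end{abstract}

\newpage

\section{Introduction}

Since \citet{Ellsberg}, the dislike of ambiguity has usually been modeled as a taste for hedging. The axiom of \citet{GS} asks a decision maker (henceforth DM) to welcome every mixture of two indifferent acts. This is too much for descriptive purposes, because one person may avoid ambiguity in some problems and seek it in others \citep{TK}. A more modest requirement is that she welcome those mixtures that remove all ambiguity.

\citet{NY} (henceforth NY) call this requirement \textit{weak uncertainty aversion}. Their main theorem states that, together with \textit{certainty independence} and the standard axioms, it is equivalent to evaluating each act $f$ by
\begin{equation}\label{eq:NY}
U(f)=\min\Big\{\max_{P\in\PP}\min_{p\in P}\EE_p[u(f)],\ \min_{P\in\PP}\max_{p\in P}\EE_p[u(f)]\Big\},
\end{equation}
where $\PP$ is a collection of sets of beliefs. One self picks a set $P$, and the other picks a belief from it. One of them is Optimism, the other is Pessimism, and the DM assumes the less favorable order of moves.

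To see what this theorem leaves out, consider an urn with red, green, and blue balls in unknown proportions, and the bets in Table \ref{tab:urn}. If the prizes of Bets I and IV are adjusted to make the two equally attractive, some mixture of them is a perfect hedge. A DM may prefer such a hedge at every level of wealth, although the strength of her preference changes with wealth. Attitudes of this changing kind have been observed \citep{BP}, but \textit{certainty independence} excludes them. Next, consider Bets I, II, and III. No two of them can be mixed into a perfect hedge, whereas all three can. A DM who values this hedge satisfies an axiom that \eqref{eq:NY} does not deliver.

\begin{table}[ht]
\centering
\caption{Hedges that need two bets and three bets}\label{tab:urn}
\begin{tabular}{lccc}
\toprule
 & Red & Green & Blue\\
\midrule
Bet I & \$100 & \$0 & \$0\\
Bet II & \$0 & \$100 & \$0\\
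Bet III & \$0 & \$0 & \$100\\
Bet IV & \$0 & \$100 & \$100\\
\bottomrule
\end{tabular}
\end{table}

Our aim is to characterize the preference for perfect hedges without either limitation. We impose independence only on lotteries. The main result (Theorem \ref{thm:main}) shows that \textit{weak uncertainty aversion} is then equivalent to
\begin{equation}\label{eq:intro}
U(f)=\min\Big\{\sup_{P\in\PP}\inf_{V\in P}V(u(f)),\ \inf_{P\in\PP}\sup_{V\in P}V(u(f))\Big\}.
\end{equation}
Here each $V$ is a continuous, monotone, uncertainty-averse criterion that never overvalues a sure outcome. The game is the same as in \eqref{eq:NY}, and only the object that the selves choose has changed. The theorem also covers hedges among $k$ acts for every $k\in\{2,3,\dots,\infty\}$. In that case $k$ selves take turns in narrowing down the set of criteria, exactly one of them is Optimism, and the DM assumes the least favorable position for her.

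Independence axioms determine the form of the criteria (Theorem \ref{thm:special}). \textit{Certainty independence} makes them expected utilities, and $k=2$ then gives the theorem of NY. \textit{Weak certainty independence} makes them variational if utility is unbounded on at least one side. We show by example that this last condition cannot be dropped, although Theorem \ref{thm:main} does not need it.

We also answer two questions about the original model. The first is uniqueness, which NY obtain only after adding a second binary relation to the data. Theorem \ref{thm:unique} finds all representations from the preference alone. The acts for which hedging is strictly valuable split into connected regions, and the only freedom in $\PP$ is to exchange the two games on some of these regions. The second question is whether the model has a form like maxmin expected utility (EU), in which enlarging a parameter always raises ambiguity aversion. Theorem \ref{thm:neutral} gives such a form, with priors replaced by preferences that are indifferent to perfect hedges, and finds the sharp bound on their number.

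The axioms we study are not new. \citet{CT} introduced the case $k=\infty$, which \citet{GP} used for mean-dispersion preferences, and \citet{ACV} studied hedging axioms for Choquet preferences. The closest work besides NY is \citet{CFIL} (henceforth CFIL). They introduced the dual-self model and the axioms of order $k$. Under \textit{certainty independence}, their Proposition 3 shows that order $k$ holds exactly when any $k$ sets in a dual-self representation intersect. Our Theorem \ref{thm:special}(b) turns this constraint into an unconstrained formula, as NY did for $k=2$. CFIL and \citet{Xia} also represent preferences that violate \textit{certainty independence} as maxima of uncertainty-averse criteria, and our proof builds on that idea.

NY themselves offer two generalizations of \eqref{eq:NY}. These require utility to be unbounded on both sides, and they characterize the weaker axiom of \citet{Siniscalchi}, which concerns only equal mixtures. As NY point out, those models may violate \textit{weak uncertainty aversion}. Theorem \ref{thm:main} supplies the missing characterization.

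Two ideas have precedents outside decision theory. \citet{BHM} study the utility that each of $k$ agents can secure against all the others in probabilistic voting. Their feasibility condition is a rank-dependent case of our hedging inequality, and the argument that $k$ secure strategies can be played at once underlies our Lemma \ref{lem:select}. The construction in Theorem \ref{thm:neutral} is a real-valued analogue of the decomposition of Boolean functions into self-dual ones \citep{IK,BIM}.

The rest of the paper proceeds as follows. Section \ref{sec:main} gives the setup and the main theorem. Section \ref{sec:special} adds independence axioms. Section \ref{sec:unique} treats uniqueness, Section \ref{sec:neutral} presents the alternative representation, and Section \ref{sec:disc} discusses the scope of the results. Proofs are collected in the Appendix.

\section{Cautious multi-self representations}\label{sec:main}

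\subsection{Framework}

Let $S$ be a nonempty state space with an algebra $\Sigma$ of events. When $S$ is finite, we take $\Sigma=2^S$. Let $X$ be a convex set of lotteries. An \textit{act} is a measurable map $f:S\to X$ with finitely many values, and $\FF$ is the set of acts. Lotteries are viewed as constant acts, and acts are mixed state by state. The DM's preference is a binary relation $\succsim$ over $\FF$.

Let $B_0$ be the space of measurable real functions on $S$ with finitely many values, with the supremum norm. For an interval $K$, let $B_0(K)$ consist of those with values in $K$. Real numbers are identified with constant functions. Let $\Delta$ be the set of finitely additive probabilities on $\Sigma$ with the weak$^*$ topology, and let $\EE_p[\varphi]=\int\varphi\,dp$. We write $\Delta_j$ for the set of probability vectors in $\RR^j$.

A functional $I$ on $B_0(K)$ is \textit{normalized} if $I(t)=t$ for all $t\in K$. It is a \textit{niveloid} if $I(\varphi)-I(\psi)\le\max_s(\varphi(s)-\psi(s))$ for all $\varphi,\psi$. A functional on $B_0$ is \textit{constant-linear} if $I(a\varphi+b)=aI(\varphi)+b$ for all $a\ge0$ and $b\in\RR$. Every monotone constant-linear functional is a niveloid, and hence continuous.

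\subsection{Axioms}

Following \citet{CGMMS}, we call a relation that satisfies the next four axioms a \textbf{\textit{rational preference}}.

\begin{axiom}[Non-Trivial Weak Order]
The relation $\succsim$ is complete and transitive, and $\succ$ is nonempty.
\end{axiom}

\begin{axiom}[Continuity]
If $f\succ g\succ h$, then $\alpha f+(1-\alpha)h\succ g\succ\beta f+(1-\beta)h$ for some $\alpha,\beta\in(0,1)$.
\end{axiom}

\begin{axiom}[Monotonicity]
If $f(s)\succsim g(s)$ in every state $s$, then $f\succsim g$.
\end{axiom}

\begin{axiom}[Risk Independence]
For $x,y,z\in X$ and $\alpha\in(0,1)$, we have $x\succsim y$ if and only if $\alpha x+(1-\alpha)z\succsim\alpha y+(1-\alpha)z$.
\end{axiom}

The following two axioms are not used in the main theorem. A rational preference that satisfies the second one is called \textbf{\textit{invariant biseparable}}.

\begin{axiom}[Weak Certainty Independence]
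For $f,g\in\FF$, $x,y\in X$, and $\alpha\in(0,1)$, if $\alpha f+(1-\alpha)x\succsim\alpha g+(1-\alpha)x$, then $\alpha f+(1-\alpha)y\succsim\alpha g+(1-\alpha)y$.
\end{axiom}

\begin{axiom}[Certainty Independence]
For $f,g\in\FF$, $x\in X$, and $\alpha\in(0,1)$, we have $f\succsim g$ if and only if $\alpha f+(1-\alpha)x\succsim\alpha g+(1-\alpha)x$.
\end{axiom}

We rely on three results. They are, in order, Proposition 1 of \citet{CGMMS}, Lemma 28 of \citet{MMR}, and Lemma 1 of \citet{GMM}.

\begin{known}
\leavevmode
\begin{enumerate}[(R1)]
\item A relation is a rational preference if and only if it is represented by $f\mapsto I(u(f))$, where $u:X\to\RR$ is nonconstant and affine and $I:B_0(u(X))\to\RR$ is monotone, normalized, and continuous. The function $u$ is unique up to positive affine transformations, and it determines $I$.
\item A rational preference satisfies weak certainty independence if and only if $I$ is a niveloid.
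\item A rational preference satisfies certainty independence if and only if $I$ extends to a monotone constant-linear functional on $B_0$.
\end{enumerate}
\end{known}

The extension in (R3) is unique, and we denote it by $I$ as well. An act $h$ is a \textit{perfect hedge} if $h(s)\sim h(s')$ for all $s,s'\in S$. Our central axiom is the following one, for an integer $k\ge2$.

\begin{axiom}[Weak Uncertainty Aversion of Order $k$]
For $f_1\sim\dots\sim f_k$ and $\alpha\in\Delta_k$, if $\sum_i\alpha_if_i$ is a perfect hedge, then $\sum_i\alpha_if_i\succsim f_1$.
\end{axiom}

Order $2$ is the axiom of NY. Since weights may vanish, each order implies all lower ones. Order $\infty$ means that the axiom holds for every finite order.

\subsection{Representation}

We first describe the objects that the selves choose. Fix an interval $K$. An \textit{evaluator} is a continuous, monotone, quasi-concave function $V:B_0(K)\to\RR$ such that
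\[
V(t)\le t\quad\text{for all }t\in K.
\]
Thus an evaluator is a utility function of an uncertainty-averse DM, as in \citet{CMMM}, on a scale that may undervalue sure outcomes but never overvalues them. Each $\EE_p$ is an evaluator.

An \textit{evaluator collection} is a nonempty family $\PP$ of nonempty sets of evaluators. The values of its two dual-self games are
\[
D_\PP(\varphi)=\sup_{P\in\PP}\inf_{V\in P}V(\varphi),\qquad
D^*_\PP(\varphi)=\inf_{P\in\PP}\sup_{V\in P}V(\varphi).
\]

Now let $k$ selves move in sequence. Each of the first $k-1$ selves names a set in $\PP$. Repetition is allowed, but the sets named so far must have a common element. The last self picks an evaluator from their intersection. One self is Optimism and maximizes the value of the act, and all the others minimize it. The DM assumes the worst position for Optimism.

This value has a closed form. Let $\PP^{(m)}$ consist of the set $\bigcup\PP$ and all nonempty intersections of at least one and at most $m$ members of $\PP$. For $m=\infty$, we take all nonempty finite intersections. For $Q\in\PP^{(m)}$, let
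\[
\PP|Q=\{P\cap Q\mid P\in\PP,\ P\cap Q\ne\emptyset\}.
\]
Once Optimism has named a set, the later selves can do no better than to repeat it and pick the worst remaining evaluator. The first $k-1$ positions therefore give the first term below, and the last position gives the second:
\begin{equation}\label{eq:W}
W^k_\PP(\varphi)=\inf_{Q\in\PP^{(k-2)}}\min\big\{D_{\PP|Q}(\varphi),\ D^*_{\PP|Q}(\varphi)\big\}.
\end{equation}
We take \eqref{eq:W} as the definition for all $k\in\{2,3,\dots,\infty\}$. For $k=2$, it is \eqref{eq:intro}.

\begin{definition}
Let $u:X\to\RR$ be nonconstant and affine, and let $\PP$ be an evaluator collection on $K=u(X)$ such that $W^k_\PP$ is normalized and continuous. A relation $\succsim$ admits the \textbf{\textit{cautious $k$-self representation}} $(u,\PP)$ if it is represented by $U(f)=W^k_\PP(u(f))$.
\end{definition}

No intersection property is imposed on $\PP$. For an illustration, return to the urn and let $\PP$ consist of the three sets $\{\EE_p\mid p(s)\ge2/5\}$, one for each color $s$. Let the prizes have utilities $1$ and $0$. With two selves, each of Bets I--III is worth $2/5$, which exceeds the value $1/3$ of their hedge. With three selves, two pessimists can name the other two colors before Optimism moves. The value of each bet then falls to $1/5$.

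\begin{theorem}\label{thm:main}
Let $k\in\{2,3,\dots,\infty\}$. A binary relation $\succsim$ over $\FF$ is a rational preference that satisfies weak uncertainty aversion of order $k$ if and only if it admits a cautious $k$-self representation.

If $S$ and $k$ are finite and $u(X)$ is compact, then all evaluators in the representation can be taken from one equicontinuous set.
\end{theorem}

The reason for the if part is simple. Given $k$ acts, let the $i$th self play as Optimism would for the $i$th act. The resulting evaluator gives each act at least its utility, up to an arbitrarily small error. Since this evaluator is quasi-concave and does not overvalue constants, a perfect hedge of indifferent acts cannot be worse than the acts themselves.

For the converse, we need a single continuous evaluator that gives any $k$ acts at least their certainty equivalents. The difficulty is that these acts may lie on different indifference curves, while the axiom concerns only indifferent acts. Under \textit{certainty independence}, one can move all of them to a common curve. Without it, we lower each act along a continuous path and take convex hulls level by level. We then show that the resulting sets are the upper contour sets of a continuous function, even at the boundary of $u(X)$.

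\begin{remark}\label{rem:side}
Normalization and continuity are also imposed in the corresponding model of CFIL (their Theorem 4). In the setting of the second part of Theorem \ref{thm:main}, both conditions can be avoided. For \emph{every} collection $\PP$ drawn from an equicontinuous set, the functional $\max\{W^k_\PP(\varphi),\min_s\varphi(s)\}$ defines a preference that satisfies all the axioms of the theorem (see Appendix A2). By the theorem, every such preference arises in this way.
\end{remark}

\section{Representations under independence axioms}\label{sec:special}

An evaluator is \textit{variational} if
\[
V(\varphi)=\min_{p\in\Delta}\{\EE_p[\varphi]+c(p)\}
\]
for a convex, lower semicontinuous $c:\Delta\to(-\infty,\infty]$ with $\min c\le0$. A \textit{belief collection} is a nonempty family of nonempty closed convex subsets of $\Delta$. We regard it as an evaluator collection by identifying $p$ with $\EE_p$. For a belief collection, $W^k_\PP$ is always normalized and continuous.

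\begin{theorem}\label{thm:special}
Let $k\in\{2,3,\dots,\infty\}$.
\begin{enumerate}[(a)]
\item Let $\succsim$ be a rational preference such that $u(X)$ is unbounded above or below. It satisfies weak certainty independence and weak uncertainty aversion of order $k$ if and only if it admits a cautious $k$-self representation with variational evaluators.
\item A relation $\succsim$ is an invariant biseparable preference that satisfies weak uncertainty aversion of order $k$ if and only if it admits a cautious $k$-self representation with a belief collection. If $S$ is finite, the collection can be chosen compact in the Hausdorff metric.
\end{enumerate}
\end{theorem}

For finite $S$ and $k=2$, part (b) is Theorem 1 of NY. Part (a) gives the variational counterpart of that theorem with the same hedging axiom. The variational model of NY is instead
\begin{equation}\label{eq:NYvar}
U(f)=\min\{J(u(f)),\,-J(-u(f))\},\qquad J(\varphi)=\max_{c\in\mathbb{C}}\min_{p\in\Delta}\{\EE_p[\varphi]+c(p)\},
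\end{equation}
with $J(0)=0$. Its second scenario reverses the sign of the cost, which suits equal mixtures only. In our model, both scenarios use the same concave evaluators.

The next result shows that the extra generality of the evaluators in Theorem \ref{thm:main} is needed, even with two states.

\begin{prop}\label{prop:example}
Let $S=\{1,2\}$ and $u(X)=[0,1]$, and let $\succsim$ be given by
\[
I(\varphi)=\max\Big\{\min\{\varphi(1),\varphi(2)\},\ \varphi(1)-\tfrac16,\ \varphi(2)-\tfrac23\Big\}.
\]
Then $\succsim$ is a rational preference that satisfies weak certainty independence and weak uncertainty aversion of every order. It has no representation of the form \eqref{eq:NYvar}. For no $k$ does it have a cautious $k$-self representation whose evaluators are all variational, or one whose evaluators are all normalized.
\end{prop}

Hence unboundedness cannot be removed from Theorem \ref{thm:special}(a) or from the characterization of \eqref{eq:NYvar} in Theorem 5 of NY. Nor can the inequality $V(t)\le t$ in Theorem \ref{thm:main} be replaced by an equality.

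\section{Uniqueness in the cautious dual-self EU model}\label{sec:unique}

This section and the next concern the model of NY, that is, $k=2$ with a belief collection. Fix such a preference and its pair $(u,I)$. For a functional $J$ on $B_0$, write $J^*(\varphi)=-J(-\varphi)$. For belief collections this agrees with the notation $D^*_\PP$. Since $I=\min\{D_\PP,D_\PP^*\}$, we have $I^*=\max\{D_\PP,D^*_\PP\}\ge I$.

The gap between $I$ and $I^*$ is observable. The utility act $\psi=I(\varphi)+I^*(\varphi)-\varphi$ is indifferent to $\varphi$, and their equal mixture is a perfect hedge that improves on both by $(I^*(\varphi)-I(\varphi))/2$. Hence
\[
\Omega=\{\varphi\in B_0\mid I(\varphi)<I^*(\varphi)\}
\]
is the set of utility acts for which hedging is strictly valuable. It is open, and $\Omega=-\Omega$. A \textit{hedging region} is a set $C\cup(-C)$, where $C$ is a connected component of $\Omega$. The hedging regions partition $\Omega$.

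Two belief collections are \textit{equivalent} if they have the same functional $D_\PP$. Equivalent collections give the same values in both games. For finite $S$ and compact collections, equivalence means having the same half-space closure (Proposition 5 of CFIL), which is the notion of uniqueness used in Theorem 4 of NY.

\begin{theorem}\label{thm:unique}
Let $\succsim$ be an invariant biseparable preference that satisfies weak uncertainty aversion of order $2$. A belief collection $\PP$ gives a cautious $2$-self representation $(u,\PP)$ of $\succsim$ if and only if, for some possibly empty union $O$ of hedging regions,
\begin{equation}\label{eq:glue}
D_\PP(\varphi)=\begin{cases}I^*(\varphi)&\text{if }\varphi\in O,\\ I(\varphi)&\text{if }\varphi\notin O.\end{cases}
\end{equation}
Every union $O$ arises from some belief collection, which can be chosen compact if $S$ is finite. Therefore, the representations of $\succsim$ correspond one-to-one, up to equivalence, to the sets of hedging regions.
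\end{theorem}

Thus choices reveal the values of the two games for every act. They leave open only which game is the worse one, and this is a single binary decision for each hedging region.

\begin{cor}\label{cor:count}
Up to equivalence, the following statements hold.
\begin{enumerate}[(i)]
\item The belief collection is unique if and only if $I=I^*$.
\item If $I(\varphi)=a\min_{p\in P}\EE_p[\varphi]+(1-a)\max_{p\in P}\EE_p[\varphi]$, where $a\in(1/2,1]$ and $P$ is closed, convex, and has more than one element, then there are exactly two belief collections.
\item For every integer $m\ge1$, some preference on three states has exactly $2^m$ belief collections.
\end{enumerate}
\end{cor}

NY exhibit two representations of each preference in (ii). The corollary shows that there are no others.

\section{An alternative representation}\label{sec:neutral}

Call a monotone constant-linear functional $J$ \textbf{\textit{hedging-neutral}} if $J=J^*$. A DM with such a functional gains nothing and loses nothing from a perfect hedge of two indifferent acts. Examples are expected utility, the average of the best and worst expectations over a set of priors, and the median of three expectations.

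\begin{theorem}\label{thm:neutral}
A relation $\succsim$ is an invariant biseparable preference that satisfies weak uncertainty aversion of order $2$ if and only if it is represented by
\[
U(f)=\min_{J\in\mathcal{J}}J(u(f))
\]
for a nonconstant affine $u$ and a nonempty set $\mathcal{J}$ of hedging-neutral functionals.

If $|S|=n$, then $\mathcal{J}$ can be chosen with at most $n$ elements. If, in addition, $I(\varphi)<I^*(\varphi)$ for every nonconstant $\varphi$, then every such $\mathcal{J}$ has at least $n$ elements.
\end{theorem}

The last condition holds, for example, for maxmin EU with a full-dimensional set of priors. So the bound $n$ is attained for every $n$.

This representation has the usual comparative statics. There is a largest admissible set, namely all hedging-neutral $J$ with $J\ge I$. For two DMs with the same $u$, we have $I_1\le I_2$ if and only if the largest set of the first DM contains that of the second.

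\section{Discussion}\label{sec:disc}

\subsection{The number of selves}

On $n\ge2$ states, the hierarchy of axioms stops at order $n$ for all rational preferences. Indeed, by Lemma \ref{lem:hedge} below, order $n$ implies that any $n$ of the sets $\{p\mid\EE_p[\varphi]\ge t\}$ with $I(\varphi)\ge t$ intersect. Helly's theorem extends this to every finite number of them, which gives the axiom of every order. Under \textit{certainty independence}, this observation is due to CFIL.

All lower orders are distinct. For $2\le k<n$, any $k$ of the sets $\{p\mid p(s)\ge1/k\}$, $s\in S$, intersect. By Lemma \ref{lem:collapse}, their cautious $k$-self utility assigns at least $1/k$ to a unit bet on any one state. This violates Lemma \ref{lem:hedge} for $k+1$ such bets, so order $k+1$ fails.

\subsection{Limits of the uniqueness result}

Theorem \ref{thm:unique} is specific to two selves. On three states, let $\PP_q$ consist of the three edges of $\Delta$ and a singleton $\{q\}$. For $k\ge3$, two pessimists can force any vertex, so $W^k_{\PP_q}(\varphi)=\min_s\varphi(s)$ for every $q$. These collections are pairwise inequivalent, because $D_{\PP_q}$ assigns $q(s)$ to a unit bet on $s$. Thus a preference with exactly two representations for $k=2$ has a continuum of them for $k\ge3$. We do not classify the representations for $k\ge3$ or for general evaluators.

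\section*{Appendix}

Throughout, $K=u(X)$. Every element of $B_0(K)$ equals $u(f)$ for some act $f$, so we work with utility acts. For $\varphi_1,\dots,\varphi_j\in B_0$, the minimax theorem, applied on a finite partition on whose cells all $\varphi_i$ are constant, gives
\begin{equation}\label{eq:minimax}
\max_{p\in\Delta}\min_i\EE_p[\varphi_i]=\min_{\alpha\in\Delta_j}\max_{s\in S}\sum_i\alpha_i\varphi_i(s).
\end{equation}
When $k=\infty$, the phrase ``any $k$'' means any finite number, and $j\le k$ means that $j$ is finite.

\subsection*{A1. Preliminary lemmas}

\begin{lem}\label{lem:hedge}
Let $(u,I)$ represent a rational preference that satisfies weak uncertainty aversion of order $k$. Let $j\le k$, $\varphi_1,\dots,\varphi_j\in B_0(K)$, and $t=\min_iI(\varphi_i)$. Then
\begin{enumerate}[(i)]
\item $\max_s\sum_i\alpha_i\varphi_i(s)\ge t$ for every $\alpha\in\Delta_j$;
\item some $p\in\Delta$ satisfies $\EE_p[\varphi_i]\ge t$ for all $i$.
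\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $b=\max_s\sum_i\alpha_i\varphi_i(s)<t$. Both $b$ and $t$ belong to $K$. Take a finite partition on whose cells all $\varphi_i$ are constant. On each cell, the number
\[
\sum_i\alpha_i\big(\varphi_i+\theta\max\{t-\varphi_i,0\}\big)
\]
is at most $b$ for $\theta=0$ and at least $t$ for $\theta=1$. Choose $\theta\in[0,1]$ on each cell so that it equals $b$. This yields $\psi_i\in B_0(K)$ with $\psi_i\ge\varphi_i$ and $\sum_i\alpha_i\psi_i=b$.

We have $I(\psi_i)\ge t>b=I(b)$. By continuity, there is $\lambda_i\in(0,1]$ such that $\chi_i=b+\lambda_i(\psi_i-b)$ satisfies $I(\chi_i)=t$. Let $\beta\in\Delta_j$ be proportional to $(\alpha_i/\lambda_i)_i$. Then $\sum_i\beta_i(\chi_i-b)$ is a multiple of $\sum_i\alpha_i(\psi_i-b)=0$. So the indifferent acts $\chi_i$ have a perfect hedge worth $b<t$, contrary to the axiom. This proves (i), and (ii) follows from \eqref{eq:minimax}.
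\end{proof}

\begin{lem}\label{lem:select}
Let $\PP$ be any evaluator collection and $2\le j\le k$. If $W^k_\PP(\varphi_i)>r_i$ for $i=1,\dots,j$, then some $V\in\bigcup\PP$ satisfies $V(\varphi_i)>r_i$ for all $i$.
\end{lem}

\begin{proof}
Let $Q_0=\bigcup\PP$. For $i=1,\dots,j-1$, suppose that $Q_{i-1}\in\PP^{(i-1)}\subset\PP^{(k-2)}$ has been chosen. By \eqref{eq:W}, $D_{\PP|Q_{i-1}}(\varphi_i)>r_i$. So there is $Q_i\in\PP|Q_{i-1}$ on which $V(\varphi_i)>r_i$, and $Q_i\in\PP^{(i)}$. Finally, $Q_{j-1}\in\PP|Q_{j-2}$ and $D^*_{\PP|Q_{j-2}}(\varphi_j)>r_j$. Hence some $V\in Q_{j-1}$ has $V(\varphi_j)>r_j$. This $V$ belongs to every $Q_i$.
\end{proof}

\begin{lem}\label{lem:collapse}
If any $k$ members of $\PP$ have a common element, then $W^k_\PP=D_\PP$.
\end{lem}

\begin{proof}
Taking $Q=\bigcup\PP$ in \eqref{eq:W} gives $W^k_\PP\le D_\PP$. Conversely, fix $P\in\PP$ and $Q\in\PP^{(k-2)}$. For each $P'\in\PP$, the set $P\cap P'\cap Q$ is nonempty. Therefore $P\cap Q\in\PP|Q$, and every member of $\PP|Q$ meets $P$. The first fact gives $D_{\PP|Q}(\varphi)\ge\inf_{V\in P}V(\varphi)$, and the second gives the same bound for $D^*_{\PP|Q}(\varphi)$. Now take the infimum over $Q$ and the supremum over $P$.
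\end{proof}

\begin{lem}\label{lem:interp}
Let $I:B_0(K)\to\RR$, and let $\mathcal{E}$ be a set of evaluators with the following properties.
\begin{enumerate}[(E1)]
\item For any $j\le k$ and $\varphi_1,\dots,\varphi_j\in B_0(K)$, some $V\in\mathcal{E}$ has $V(\varphi_i)\ge I(\varphi_i)$ for all $i$.
\item For any $\varphi,\psi\in B_0(K)$, some $V\in\mathcal{E}$ has $V(\varphi)\ge I(\varphi)$ and $V(\psi)\le I(\psi)$.
\end{enumerate}
Let $P_\varphi=\{V\in\mathcal{E}\mid V(\varphi)\ge I(\varphi)\}$ and $\PP=\{P_\varphi\mid\varphi\in B_0(K)\}$. Then (E2) alone implies $D_\PP=I$, and (E1) and (E2) together imply $W^k_\PP=I$.
\end{lem}

\begin{proof}
By (E2), each $P_\varphi$ is nonempty and $\inf_{V\in P_\varphi}V(\psi)\le I(\psi)$. Equality holds for $\varphi=\psi$, so $D_\PP=I$. By (E1), any $k$ members of $\PP$ intersect, and Lemma \ref{lem:collapse} applies.
\end{proof}

\subsection*{A2. Proof of Theorem \ref{thm:main}}

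We begin with the if part. Suprema and infima preserve monotonicity, so $W^k_\PP$ is monotone. It is normalized and continuous by definition. By (R1), $\succsim$ is rational. Let $2\le j\le k$, and suppose that $W^k_\PP(\varphi_i)=t$ for $i=1,\dots,j$ and $\sum_i\alpha_i\varphi_i=b$ is constant. If $b<t$, Lemma \ref{lem:select} gives an evaluator $V$ with $V(\varphi_i)>b$ for all $i$. Quasi-concavity then gives $V(b)>b$, which is impossible. Hence $b\ge t$, as the axiom requires.

For the only-if part, take $(u,I)$ from (R1). We construct a set $\mathcal{E}$ that satisfies (E1) and (E2).

\medskip\noindent\textit{Step 1: The construction.}
Let $\ell=\inf K\in[-\infty,\infty)$. For $m\ge0$ and $r\in K$, define
\[
\tau_m r=\begin{cases}\ell+e^{-m}(r-\ell)&\text{if $\ell$ is finite and $\ell\notin K$},\\ \max\{r-m,\ell\}&\text{otherwise}.\end{cases}
\]
We apply $\tau_m$ to functions state by state. The map $(m,\varphi)\mapsto\tau_m\varphi\in B_0(K)$ is continuous and nonincreasing in $m$, and $\tau_0\varphi=\varphi$. If $m'>m$ and $\tau_{m'}r>\ell$, then $\tau_{m'}r<\tau_mr$.

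Fix $j\le k$, $\Phi=(\varphi_1,\dots,\varphi_j)\in B_0(K)^j$, and $\psi\in B_0(K)$. Call $(\alpha,m)\in\Delta_j\times[0,\infty)^j$ \textit{feasible} for $(\Phi,\psi)$ if $\sum_i\alpha_i\tau_{m_i}\varphi_i\le\psi$. Its \textit{value} is $\min_{i:\alpha_i>0}I(\tau_{m_i}\varphi_i)$. Let $V_\Phi(\psi)$ be the supremum of the values of feasible pairs.

For large $M$, we have $\tau_M\varphi_i\le\psi$ for all $i$. Indeed, if $\ell\in K$, then $\tau_M\varphi_i$ eventually equals $\ell$. Otherwise its maximum tends to $\ell<\min_s\psi(s)$. So feasible pairs exist, and $V_\Phi(\psi)$ is finite because no value exceeds $\max_iI(\varphi_i)$.

For such an $M$, the supremum may be restricted to $m\in[0,M]^j$. Coordinates with $\alpha_i=0$ are irrelevant. A pair with $\alpha_i>0$ and $m_i>M$ is no better than the feasible pair that puts weight one on $i$ and has $m_i=M$.

\medskip\noindent\textit{Step 2: $V_\Phi$ is monotone and quasi-concave, and $V_\Phi(t)\le t$.}
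Monotonicity is clear. Let $(\alpha,m)$ and $(\alpha',m')$ be feasible for $\psi$ and $\psi'$, with values at least $r$. We may assume that $m_i=0$ when $\alpha_i=0$, and likewise for $m'$. For $\lambda\in(0,1)$, put $\alpha''=\lambda\alpha+(1-\lambda)\alpha'$ and $m_i''=\max\{m_i,m_i'\}$. Then $(\alpha'',m'')$ is feasible for $\lambda\psi+(1-\lambda)\psi'$, and its value is at least $r$. This proves quasi-concavity.

If $(\alpha,m)$ is feasible for a constant $t\in K$, apply Lemma \ref{lem:hedge}(i) to the functions $\tau_{m_i}\varphi_i$ with $\alpha_i>0$. It shows that the value of the pair is at most $t$. Hence $V_\Phi(t)\le t$.

\medskip\noindent\textit{Step 3: $(\Phi,\psi)\mapsto V_\Phi(\psi)$ is jointly continuous.}
Let $(\Phi^n,\psi^n)\to(\Phi,\psi)$ in $B_0(K)^{j+1}$. The functions $\varphi_i^n$ are uniformly bounded. If $\ell\notin K$, then $\psi^n$ is eventually bounded below by a fixed element of $K$. So one number $M$ as in Step 1 works for all large $n$.

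For upper semicontinuity, let $L=\limsup_nV_{\Phi^n}(\psi^n)$. Along a subsequence, choose feasible pairs $(\alpha^n,m^n)\in\Delta_j\times[0,M]^j$ whose values tend to $L$ and which converge to some $(\alpha,m)$. The limit is feasible for $(\Phi,\psi)$. If $\alpha_i>0$, then $\alpha_i^n>0$ for large $n$, and therefore
\[
I(\tau_{m_i}\varphi_i)=\lim_nI(\tau_{m_i^n}\varphi_i^n)\ge L.
\]
Hence $V_\Phi(\psi)\ge L$.

For lower semicontinuity, let $(\alpha,m)$ be feasible for $(\Phi,\psi)$, and let $\varepsilon>0$. For large $n$,
\[
\tau_{m_i+2\varepsilon}\varphi_i^n\le\tau_{m_i+\varepsilon}\varphi_i\quad\text{for all }i.
\]
In the first case of the definition of $\tau$, this holds because $\min_s\varphi_i(s)>\ell$ gives $\varphi_i^n-\ell\le e^\varepsilon(\varphi_i-\ell)$ for large $n$. In the second case, it follows from $\varphi_i^n\le\varphi_i+\varepsilon$.

Let $\chi=\sum_i\alpha_i\tau_{m_i+\varepsilon}\varphi_i$. If $\chi(s)>\ell$, then some term with positive weight exceeds $\ell$ at $s$. That term is strictly smaller than $\tau_{m_i}\varphi_i(s)$, so $\chi(s)<\psi(s)$. If $\chi(s)=\ell$, then $\chi(s)\le\psi^n(s)$ for all $n$. Since $\chi$ and $\psi$ take finitely many values, $\chi\le\psi^n$ for large $n$. Thus $\alpha$ and $(m_i+2\varepsilon)_i$ form a feasible pair for $(\Phi^n,\psi^n)$, and
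\[
\liminf_nV_{\Phi^n}(\psi^n)\ge\min_{i:\alpha_i>0}I(\tau_{m_i+2\varepsilon}\varphi_i).
\]
Let $\varepsilon\to0$, and take the supremum over feasible $(\alpha,m)$. This gives $\liminf_nV_{\Phi^n}(\psi^n)\ge V_\Phi(\psi)$.

\medskip\noindent\textit{Step 4: Conclusion.}
By Steps 2 and 3, each $V_\Phi$ is an evaluator. Let $\mathcal{E}$ be the set of all $V_\Phi$ with $j\le k$. Putting weight one on $i$ and $m_i=0$ shows that $V_\Phi(\varphi_i)\ge I(\varphi_i)$, which is (E1). For $j=1$, feasibility means $\tau_m\varphi\le\psi$, and this implies $I(\tau_m\varphi)\le I(\psi)$. So $V_{(\varphi)}\le I$ everywhere, which gives (E2). By Lemma \ref{lem:interp}, $W^k_\PP=I$, and this functional is normalized and continuous.

If $S$ and $k$ are finite and $K$ is compact, then Step 3 concerns finitely many continuous maps on compact sets. They are uniformly continuous, so $\mathcal{E}$ is equicontinuous. \qed

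\medskip\noindent\textit{Proof of the claim in Remark \ref{rem:side}.}
Let $\widehat W(\varphi)=\max\{W^k_\PP(\varphi),\min_s\varphi(s)\}$. It is monotone. It is normalized because $W^k_\PP(t)\le t$. Equicontinuity on the compact set $K^S$ is uniform, and suprema and infima preserve the resulting estimates, so $\widehat W$ is continuous.

Suppose that $\widehat W(\varphi_i)=t$ for $i=1,\dots,k$ and $\sum_i\alpha_i\varphi_i=b<t$. Discard every $\varphi_i$ with $\varphi_i\ge t$. The others have positive total weight, satisfy $W^k_\PP(\varphi_i)=t$, and have a mixture that is at most $b$. Lemma \ref{lem:select}, with an act repeated if only one remains, gives an evaluator that exceeds $b$ on all of them. Quasi-concavity and monotonicity give $V(b)>b$, a contradiction. \qed

\subsection*{A3. Proof of Theorem \ref{thm:special}}

For the if parts, Theorem \ref{thm:main} gives rationality and the hedging axiom. Variational evaluators are niveloids, and expectations are constant-linear. Suprema and infima preserve these properties, so (R2) and (R3) give the independence axioms. We turn to the only-if parts.

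\medskip\noindent(a) By (R2), $I$ is a niveloid. In particular, $I(\varphi+r)=I(\varphi)+r$ whenever both arguments lie in $B_0(K)$. Fix $\varphi_1,\dots,\varphi_j\in B_0(K)$ with $j\le k$. Let $t=\max_iI(\varphi_i)$ if $K$ is unbounded above, and let $t=\min_iI(\varphi_i)$ otherwise. The functions $\varphi_i+t-I(\varphi_i)$ lie in $B_0(K)$ and have utility $t$. By Lemma \ref{lem:hedge}(ii), some $p$ has $\EE_p[\varphi_i]\ge I(\varphi_i)$ for all $i$. Therefore the continuous convex function
\[
c(p)=\max_i\{I(\varphi_i)-\EE_p[\varphi_i]\}
\]
has $\min c\le0$. Its variational evaluator $V$ satisfies $V(\varphi_i)\ge I(\varphi_i)$ for all $i$, which is (E1). For $j=1$,
\[
V(\psi)=I(\varphi_1)+\min_s(\psi(s)-\varphi_1(s))\le I(\psi),
\]
which gives (E2). Now apply Lemma \ref{lem:interp} to the set of variational evaluators.

\medskip\noindent(b) By (R3), $I$ is monotone and constant-linear on $B_0$. Let $\mathcal{E}=\{\EE_p\mid p\in\Delta\}$. Given $\varphi_1,\dots,\varphi_j$ with $j\le k$, choose $t$ in the interior of $K$. For small $\lambda>0$, the functions $t+\lambda(\varphi_i-I(\varphi_i))$ lie in $B_0(K)$ and have utility $t$. Lemma \ref{lem:hedge}(ii) gives (E1).

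For (E2), let $\varphi'=\varphi-I(\varphi)$ and $\psi'=\psi-I(\psi)$. For every $\lambda\in[0,1]$, the niveloid inequality gives
\[
\max_s\big(\lambda\varphi'(s)-(1-\lambda)\psi'(s)\big)\ge I(\lambda\varphi')-I((1-\lambda)\psi')=0.
\]
By \eqref{eq:minimax} applied to $\varphi'$ and $-\psi'$, some $p$ has $\EE_p[\varphi']\ge0\ge\EE_p[\psi']$. This is (E2). The sets $P_\varphi$ of Lemma \ref{lem:interp} are closed and convex, so they form the required belief collection.

If $S$ is finite, replace $\PP$ by its closure in the compact space of nonempty closed convex subsets of $\Delta$. This does not change $D_\PP$, since $P\mapsto\min_{p\in P}\EE_p[\varphi]$ is continuous. Any $k$ members of the closure still intersect, because a limit of common points is a common point of the limits. Lemma \ref{lem:collapse} completes the proof. \qed

\medskip
The proof of (E2) in (b) did not use the hedging axiom. It therefore also gives the following result of CFIL and \citet{Xia}, which we use in Appendix A5: every monotone constant-linear functional equals $D_\PP$ for some belief collection $\PP$, compact if $S$ is finite.

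\subsection*{A4. Proof of Proposition \ref{prop:example}}

The functional $I$ is a normalized niveloid, so $\succsim$ is rational and satisfies \textit{weak certainty independence}. If $I(\varphi)\ge t$, then at least one of the following holds:
\[
\varphi\ge t,\qquad \varphi(1)\ge t+\tfrac16,\qquad \varphi(2)\ge t+\tfrac23.
\]
For $t\le1/3$, let $p_t=(2/3,1/3)$. The three cases give the lower bounds $t$, $\frac23t+\frac19$, and $\frac13t+\frac29$ for $\EE_{p_t}[\varphi]$, and each is at least $t$. For $t>1/3$, the third case is impossible, and $p_t=(1,0)$ gives $\EE_{p_t}[\varphi]\ge t$. So any perfect hedge of acts with utility $t$ is worth at least $t$. This is the axiom of every order.

Let $\varphi=(1,0)$ and $\psi=(0,1)$. Then
\[
I(\varphi)+I(\psi)=\tfrac56+\tfrac13>1,\qquad\text{while}\qquad\tfrac12\varphi+\tfrac12\psi=\tfrac12.
\]
Each representation in the statement is normalized. After an affine change of $u$, which preserves its form, it would therefore equal $I$ by (R1).

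The form \eqref{eq:NYvar} would give $I(\varphi)+I(\psi)\le J(\varphi)-J(\varphi-1)=1$, a contradiction. With variational evaluators, Lemma \ref{lem:select} would give a concave evaluator $V$ with $V(\varphi)+V(\psi)>1$. Then $V(1/2)>1/2$, again a contradiction.

Finally, a normalized evaluator satisfies $V(\frac12\varphi+\frac12t)\ge\min\{V(\varphi),t\}$. This inequality is preserved by suprema and infima, so it would hold for $I$. For $t=5/6$, however, its left side is $I(\frac{11}{12},\frac5{12})=3/4$ and its right side is $5/6$. \qed

\subsection*{A5. Proofs of Theorem \ref{thm:unique} and Corollary \ref{cor:count}}

Suppose first that $(u,\PP)$ represents $\succsim$, and write $D=D_\PP$. By (R1) and constant-linearity, $\min\{D,D^*\}=I$ on $B_0$. Evaluating this identity at $-\varphi$ gives $\max\{D,D^*\}=I^*$. So $D(\varphi)\in\{I(\varphi),I^*(\varphi)\}$ for every $\varphi$.

Let $O=\{\varphi\in\Omega\mid D(\varphi)=I^*(\varphi)\}$. Both $O$ and $\Omega\setminus O=\{\varphi\in\Omega\mid D(\varphi)=I(\varphi)\}$ are closed in $\Omega$. Hence $O$ is a union of connected components. If $\varphi\in O$, then $D^*(\varphi)=I(\varphi)$, which says that $D(-\varphi)=I^*(-\varphi)$. So $O=-O$. Thus $O$ is a union of hedging regions, and \eqref{eq:glue} holds.

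Conversely, let $O$ be any union of hedging regions, and let $J$ be the right side of \eqref{eq:glue}. Since $O=-O$, we have $J^*=I$ on $O$ and $J^*=I^*$ elsewhere. Therefore $\min\{J,J^*\}=I$, and every $\PP$ with $D_\PP=J$ represents $\succsim$. By the last paragraph of Appendix A3, such a collection exists provided that $J$ is constant-linear and monotone.

For $\varphi\in\Omega$, the connected set $\{a\varphi+b\mid a>0,\ b\in\RR\}$ lies in $\Omega$, and hence in one component. So $O$ and its complement are invariant under positive affine transformations. Since also $J(b)=b$ for constants, $J$ is constant-linear.

Now let $\varphi\le\psi$. If $J(\varphi)=I(\varphi)$ or $J(\psi)=I^*(\psi)$, then $J(\varphi)\le J(\psi)$ follows from $I\le J\le I^*$ and the monotonicity of $I$ and $I^*$. Otherwise $\varphi\in O$ and $\psi\in\Omega\setminus O$. They lie in different components, so the segment between them contains some $\chi\notin\Omega$. As $\varphi\le\chi\le\psi$,
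\[
J(\varphi)=I^*(\varphi)\le I^*(\chi)=I(\chi)\le I(\psi)=J(\psi).
\]
Thus $J$ is monotone. Different unions $O$ give different functionals, because $I<I^*$ on $\Omega$. This proves the theorem.

\medskip
Part (i) of the corollary holds because there are no hedging regions exactly when $\Omega$ is empty.

In (ii), $\Omega$ is the complement of the proper linear subspace $L$ of functions whose expectation is constant on $P$. Let $\varphi,\psi\notin L$. If both segments $[\varphi,\psi]$ and $[\varphi,-\psi]$ met $L$, then $\varphi+r\psi$ and $\varphi-r'\psi$ would lie in $L$ for some $r,r'>0$. This would imply $\psi\in L$. Hence $\varphi$ and $\psi$ are in the same hedging region, and there is exactly one region.

For (iii), let $S=\{1,2,3\}$, let $p$ be uniform, and define
\[
h_i(\varphi)=\varphi(1)-\varphi(3)+i\,(\varphi(2)-\varphi(3)),\qquad
I(\varphi)=\EE_p[\varphi]-\frac{\min_{1\le i\le m}|h_i(\varphi)|}{3(m+1)}.
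\]
This functional is constant-linear. It is monotone because every coefficient of $h_i$ has absolute value at most $m+1$. We have $I\le\EE_p$, so $I$ satisfies the hedging axiom. The set $\Omega$ is the complement of the $m$ distinct planes $\{h_i=0\}$, all of which contain the line of constants. It has $2m$ components, which form $m$ hedging regions. \qed

\subsection*{A6. Proof of Theorem \ref{thm:neutral}}

For the if part, $I=\min_{J\in\mathcal{J}}J$ is monotone and constant-linear, so $\succsim$ is invariant biseparable. Let $\alpha\varphi+(1-\alpha)\psi=b$ be constant, and take $J\in\mathcal{J}$. Since $J=J^*$, we have $(1-\alpha)J(\psi)=J(b-\alpha\varphi)=b-\alpha J(\varphi)$. Therefore $\alpha I(\varphi)+(1-\alpha)I(\psi)\le b$, which implies the axiom.

For the only-if part, Theorem \ref{thm:special}(b) gives $I\le I^*$. For each $s\in S$, define
\[
J_s(\varphi)=\operatorname{median}\{I(\varphi),\ \varphi(s),\ I^*(\varphi)\}.
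\]
Each $J_s$ is monotone and constant-linear. Replacing $\varphi$ by $-\varphi$ changes the signs of the three numbers and exchanges the first and the third, so $J_s=J_s^*$. We have $J_s\ge I$. Equality holds at $\varphi$ when $s$ minimizes $\varphi$, because then $\varphi(s)\le I(\varphi)$. Hence $I=\min_sJ_s$, and this uses at most $|S|$ functionals.

Finally, let $|S|=n$, and suppose that $I=\min\{J_1,\dots,J_m\}$ with $1\le m<n$ and all $J_i$ hedging-neutral. Then $I^*=\max\{J_1,\dots,J_m\}$. The map
\[
\varphi\mapsto\big(J_2(\varphi)-J_1(\varphi),\dots,J_m(\varphi)-J_1(\varphi)\big)\in\RR^{m-1}
\]
is continuous and odd on the unit sphere of $\{\varphi\mid\sum_s\varphi(s)=0\}$. This sphere has dimension $n-2\ge m-1$. By the Borsuk--Ulam theorem, the map vanishes at some $\varphi$; for $m=1$ this is trivial. That $\varphi$ is nonconstant and satisfies $I(\varphi)=I^*(\varphi)$. So $m\ge n$ is necessary whenever $I<I^*$ at all nonconstant functions. \qed

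\begin{thebibliography}{99}

\bibitem[Aouani et al.(2021)]{ACV}
Aouani, Z., A. Chateauneuf, and C. Ventura (2021). Propensity for hedging and ambiguity aversion. \textit{Journal of Mathematical Economics} 97, 102543.

\bibitem[Baillon and Placido(2019)]{BP}
Baillon, A. and L. Placido (2019). Testing constant absolute and relative ambiguity aversion. \textit{Journal of Economic Theory} 181, 309--332.

\bibitem[Bioch et al.(1999)]{BIM}
Bioch, J. C., T. Ibaraki, and K. Makino (1999). Minimum self-dual decompositions of positive dual-minor Boolean functions. \textit{Discrete Applied Mathematics} 96--97, 307--326.

\bibitem[Bogomolnaia et al.(2021)]{BHM}
Bogomolnaia, A., R. Holzman, and H. Moulin (2021). Worst case in voting and bargaining. arXiv:2104.02316.

\bibitem[Cerreia-Vioglio et al.(2011a)]{CGMMS}
Cerreia-Vioglio, S., P. Ghirardato, F. Maccheroni, M. Marinacci, and M. Siniscalchi (2011a). Rational preferences under ambiguity. \textit{Economic Theory} 48, 341--375.

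\bibitem[Cerreia-Vioglio et al.(2011b)]{CMMM}
Cerreia-Vioglio, S., F. Maccheroni, M. Marinacci, and L. Montrucchio (2011b). Uncertainty averse preferences. \textit{Journal of Economic Theory} 146, 1275--1330.

\bibitem[Chandrasekher et al.(2022)]{CFIL}
Chandrasekher, M., M. Frick, R. Iijima, and Y. Le Yaouanq (2022). Dual-self representations of ambiguity preferences. \textit{Econometrica} 90, 1029--1061.

\bibitem[Chateauneuf and Tallon(2002)]{CT}
Chateauneuf, A. and J.-M. Tallon (2002). Diversification, convex preferences and non-empty core in the Choquet expected utility model. \textit{Economic Theory} 19, 509--523.

\bibitem[Ellsberg(1961)]{Ellsberg}
Ellsberg, D. (1961). Risk, ambiguity, and the Savage axioms. \textit{Quarterly Journal of Economics} 75, 643--669.

\bibitem[Ghirardato et al.(2004)]{GMM}
Ghirardato, P., F. Maccheroni, and M. Marinacci (2004). Differentiating ambiguity and ambiguity attitude. \textit{Journal of Economic Theory} 118, 133--173.

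\bibitem[Gilboa and Schmeidler(1989)]{GS}
Gilboa, I. and D. Schmeidler (1989). Maxmin expected utility with non-unique prior. \textit{Journal of Mathematical Economics} 18, 141--153.

\bibitem[Grant and Polak(2013)]{GP}
Grant, S. and B. Polak (2013). Mean-dispersion preferences and constant absolute uncertainty aversion. \textit{Journal of Economic Theory} 148, 1361--1398.

\bibitem[Ibaraki and Kameda(1993)]{IK}
Ibaraki, T. and T. Kameda (1993). A theory of coteries: Mutual exclusion in distributed systems. \textit{IEEE Transactions on Parallel and Distributed Systems} 4, 779--794.

\bibitem[Maccheroni et al.(2006)]{MMR}
Maccheroni, F., M. Marinacci, and A. Rustichini (2006). Ambiguity aversion, robustness, and the variational representation of preferences. \textit{Econometrica} 74, 1447--1498.

\bibitem[Nakamura and Yanagita(2025)]{NY}
Nakamura, K. and S. Yanagita (2025). Cautious dual-self expected utility and weak uncertainty aversion. arXiv:2501.13410.

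\bibitem[Siniscalchi(2009)]{Siniscalchi}
Siniscalchi, M. (2009). Vector expected utility and attitudes toward variation. \textit{Econometrica} 77, 801--855.

\bibitem[Trautmann and van de Kuilen(2015)]{TK}
Trautmann, S. T. and G. van de Kuilen (2015). Ambiguity attitudes. In G. Keren and G. Wu (eds.), \textit{The Wiley Blackwell Handbook of Judgment and Decision Making}, 89--116.

\bibitem[Xia(2020)]{Xia}
Xia, J. (2020). Decision making under uncertainty: A game of two selves. arXiv:2012.07509.

\end{thebibliography}

\end{document}
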